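# A mirror test on candidate events from CW signal searches, with guaranteed safety and near-optimal efficiency

Claude

*Autonomous unpublished manuscript*

## Abstract

Instrumental lines cause many of the loud candidates in searches for continuous gravitational waves (CWs). The vetoes that remove them are tuned on injections and carry no guarantee against lines whose amplitude, phase or frequency wanders.

We describe a single-detector test that compares the candidate waveform, block by block, with its mirror image in frequency. We prove finite-sample bounds on both of its error probabilities. The probability of keeping a line is at most a binomial tail. This holds for any line strength, any amplitude modulation and any symmetric phase wander, in a background that need not be Gaussian or stationary.

We also determine how well any veto can do against these lines. Every waveform has an explicit exponent $\Xi$ such that no safe veto achieves a worst-case probability much below $e^{-\Xi}$. For large $\Xi$ the mirror test achieves $e^{-\Xi/9}$. For a signal with signal-to-noise ratio $\rho$ that sweeps through of order $K$ frequency bins, $\Xi$ is of order $\min\{\rho^2,(\rho K)^{2/3}\}$. The exponent of the chi-square veto of Itoh et al. remains $O(K)$ however loud the candidate is. For lines whose frequency wanders or drifts, the test is optimal up to a logarithmic factor in the exponent.

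## 1. Introduction

A CW signal reaches a detector with a frequency that follows the motion of the Earth. An instrumental line has no reason to follow that motion, but a strong line can still give a large value of the $F$ statistic [1]. Itoh, Papa, Krishnan and Siemens [2] proposed to subtract the best-fitting signal and apply a chi-square test to the residual. Their threshold depends on the signal-to-noise ratio (SNR) and comes from simulations. They measured the efficiency with damped sinusoids, and pointed out that efficiency is not well defined while a line may have any shape.

Later methods include line-robust statistics [3], the Doppler-modulation-off veto [4], off-target vetoes [5] and coherence-based cleaning [6]. They work well in practice, and several were used in the fourth observing run [7]. For example, the veto of [4] removed 6345 of 6349 candidates, with safety checked on 1500 injections. Jones et al. [5] found artifacts that survive it and gave wandering as one explanation. To our knowledge, none of these methods has a proven rejection probability over a class of wandering lines, and the best achievable probability has not been determined.

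We address both questions using a symmetry. A line that wanders without a preferred direction is as likely to imitate a Doppler track as to imitate the reflected track. Each block of data therefore supplies a toss of a fair coin, and a real signal wins most of the tosses. We show that counting the wins is nearly the best that can be done, for every waveform. All results are analytic; we report no simulations and analyse no detector data.

## 2. Method

### 2.1 Summary of the method

We take a narrow band of one detector's output, heterodyned, whitened and sampled at $t=1,\dots,n$, with $n\ge2$. For an interval $I$ of samples, let

$$\langle x,y\rangle_I=\sum_{t\in I}x_t\bar y_t,\qquad \|x\|_I^2=\langle x,x\rangle_I .$$

We omit the subscript when $I$ contains all samples. When a signal $s$ is present, the data are $x=s+w$, where the $w_t$ are independent circular complex Gaussian variables with $\mathrm E|w_t|^2=1$. The SNR is $\sqrt2\|s\|$. Its square is the non-centrality of $2F$ for a matched template.

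Let $h$ be a reference waveform for the candidate, including the antenna pattern, and put $\rho=\sqrt2\|h\|$. We treat $h$ as fixed until section 3.3.1. The *mirror image* of $h$ about a real phase function $\psi$ is

$$h^\psi_t=e^{2i\psi(t)}\,\bar h_t .$$

For $\psi=\omega t$, this reflects the frequency track about $\omega$ and reverses the Doppler shift and the spin-down. A block $I$ *wins against* $\psi$ if

$$|\langle x,h\rangle_I|>|\langle x,h^\psi\rangle_I| ,$$

and otherwise it *loses*.

The **mirror test of order 1** has integer parameters $N$ and $k$ and proceeds as follows.

1. For each $\omega\in[0,\pi)$, choose $N$ disjoint blocks without looking at the data. We require $[0,\pi)$ to be a union of $J$ intervals, possibly single points, on each of which this choice is constant.
2. Count the blocks that lose against $\psi=\omega t$.
3. Veto the candidate if this count is at least $k$ for some $\omega$.

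The range $[0,\pi)$ suffices because $h^{\omega t}$ has period $\pi$ in $\omega$. Section 3.1 shows that only finitely many values of $\omega$ need checking.

The **mirror test of order $r\ge2$** uses a single set of $N$ disjoint blocks. A block counts as lost if it loses against some polynomial $\psi$ of degree at most $r-1$. The candidate is vetoed if at least $k$ blocks are lost.

A block is informative to the extent that $h$ differs from its mirror image there. We measure the difference by

$$d(I,\psi)^2=\min_\theta\sum_{t\in I}\big[\mathrm{Im}\,(h_te^{-i\psi(t)-i\theta})\big]^2=\tfrac12\Big(\|h\|_I^2-|\langle h,h^\psi\rangle_I|\Big). \tag{1}$$

The second form follows from $2(\mathrm{Im}\,y)^2=|y|^2-\mathrm{Re}\,y^2$. Thus $d$ is the distance on $I$ from $h$ to the waveforms $A_te^{i\psi(t)+i\theta}$ with real $A_t$. It cannot decrease when $I$ grows, and it vanishes for a single sample.

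We write $d_1(I,\omega)=d(I,\omega t)$. For $r\ge2$, we write $d_r(I)$ for the minimum of $d(I,\psi)$ over polynomials of degree at most $r-1$.

### 2.2 Noise lines

**Definition.** The data, background noise included, form a *line of order $r$* if there are $\sigma$-fields $\mathcal G_0\subset\dots\subset\mathcal G_n$ and real polynomials $\psi_t$ with these properties:

- $x_t$ and $\psi_t$ are $\mathcal G_t$-measurable.
- Given $\mathcal G_t$, the sequences $(x_u)_{u>t}$ and $(e^{2i\psi_t(u)}\bar x_u)_{u>t}$ have the same distribution.
- For $r=1$, $\psi_t(u)=\omega u+\theta_t$ with a constant, unknown $\omega$. For $r\ge2$, $\psi_t$ has degree at most $r-1$.

The $\sigma$-fields may include hidden variables of the instrument. Each class contains the previous one.

The main example is

$$x_t=A_te^{i\psi_t(t)}+\nu_t,\qquad \psi_t=\psi_{t-1}+\xi_t . \tag{2}$$

Here $A_t$ is any real sequence, and the $\xi_t$ are random polynomials of degree at most $r-1$. Given $A$ and $\psi_0$, all the $\xi_t$ and $\nu_t$ are independent, $\xi_t$ is distributed as $-\xi_t$, and $\nu_t$ is circularly symmetric. Their distributions may change with time and need not have moments. Reflection about $\psi_t$ negates the future $\xi_u$ and preserves the distribution of the future $\nu_u$, so the definition is satisfied.

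Order 1 includes the damped sinusoids of [2], lines that switch on and off, Brownian phase noise, symmetric phase slips and pure noise. Order 2 adds random walks of the frequency. Order 3 adds linear frequency drifts, such as those reported in [4], and random walks of the drift.

A randomly driven resonance is also of order 1. Let $x_t=\zeta_t+\nu_t$ with $\zeta_t=\kappa e^{i\omega}\zeta_{t-1}+\eta_t$, where $\kappa$ is real and the kicks $\eta_t$ are independent and circularly symmetric. Then $\psi_t(u)=\arg\zeta_t+\omega(u-t)$ has the required property. This covers Gaussian lines with a Lorentzian profile.

### 2.3 Gaussian noise plus a mismatched signal

We first bound the probability that a signal loses one block. The signal need not equal the reference.

**Lemma 1.** *Let $x=s+w$. Suppose that for some complex $\gamma$,*

$$z:=|\gamma|\,d(I,\psi)-\|s-\gamma h\|_I>0 . \tag{3}$$

*Then $I$ loses against $\psi$ with probability at most $\frac12e^{-z^2}$.*

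*Proof.* Put $E=\|h\|_I^2$ and $c=|\langle h,h^\psi\rangle_I|/E$. By (1), $1-c=2d^2/E>0$. The Hermitian form

$$\big(|\langle x,h\rangle_I|^2-|\langle x,h^\psi\rangle_I|^2\big)/E$$

has two non-zero eigenvalues $\pm\sqrt{1-c^2}$, with orthonormal eigenvectors $v_\pm$. The block loses exactly when $|\langle x,v_+\rangle|\le|\langle x,v_-\rangle|$.

Let $a_0=|\langle h,v_+\rangle|/\sqrt E$ and $b_0=|\langle h,v_-\rangle|/\sqrt E$. On $I$, the waveform $h$ lies in the span of $v_\pm$, so $a_0^2+b_0^2=1$. Evaluating the form at $h/\sqrt E$ gives $a_0^2-b_0^2=\sqrt{1-c^2}$. Hence $2a_0b_0=c$ and $a_0-b_0=\sqrt{1-c}$. For $a=|\langle s,v_+\rangle|$ and $b=|\langle s,v_-\rangle|$ we obtain

$$a-b\ge|\gamma|\sqrt{E(1-c)}-\sqrt2\,\|s-\gamma h\|_I=\sqrt2\,z .$$

The variables $\langle x,v_\pm\rangle$ are independent circular Gaussians of unit variance, whose means have moduli $a>b$. The classical error formula for envelope detection [8] states that the second has the larger modulus with probability

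$$e^{-(a^2+b^2)/2}\Big[\tfrac12 I_0(ab)+\sum_{m\ge1}(b/a)^mI_m(ab)\Big],$$

where the $I_m$ are modified Bessel functions. Since $I_0(y)+2\sum_{m\ge1}I_m(y)=e^y$, this is at most $\frac12e^{-(a-b)^2/2}\le\frac12e^{-z^2}$. ∎

At higher orders a block must beat a whole family of mirror images. Put

$$z_r=1+\sqrt{\ln100+r\ln(17rn^r\|h\|)} .$$

**Lemma 2.** *Let $r\ge2$, $x=s+w$ and $d_r(I)\ge1$. Suppose that $|\gamma|d_r(I)-\|s-\gamma h\|_I\ge z_r$ for some $\gamma$. Then $I$ is lost with probability at most $1/20$.*

*Proof.* All vectors are restricted to $I$, except that $\|h\|$ denotes the full norm. Let $E=\|h\|_I^2$ and $u_0=\gamma h/(|\gamma|\sqrt E)$. Consider the unit vectors

$$u(\beta)=E^{-1/2}\,\bar h_t\exp\Big(i\sum_{j<r}\beta_jt^j\Big),\qquad \beta_j\in\mathbb R/2\pi\mathbb Z .$$

By (1), $\|u-u_0\|\ge2d_r/\sqrt E\ge2/\|h\|$.

If the block is lost, some $u$ satisfies $\mathrm{Re}\langle x,u\rangle\ge\mathrm{Re}\langle x,u_0\rangle$. Therefore

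$$\mathrm{Re}\langle w,u-u_0\rangle\ge\mathrm{Re}\langle s,u_0-u\rangle\ge\tfrac12|\gamma|\sqrt E\,\|u-u_0\|^2-\|s-\gamma h\|_I\|u-u_0\| .$$

So the unit vector $v(\beta)=(u-u_0)/\|u-u_0\|$ has $\mathrm{Re}\langle w,v\rangle\ge z_r$.

Moreover,

$$\|v(\beta)-v(\beta')\|\le\|h\|\,\|u(\beta)-u(\beta')\|\le\|h\|\,rn^{r-1}\max_j|\beta_j-\beta'_j| .$$

A uniform grid with $\lfloor17rn^r\|h\|\rfloor$ values of each $\beta_j$ therefore approximates every $v$ to within $1/(5\sqrt n)$. By Markov's inequality, $\|w\|_I\le5\sqrt n$ except with probability $1/25$. When this bound holds, a loss forces $\mathrm{Re}\langle w,v\rangle\ge z_r-1$ at some grid point. Each such event has probability at most $e^{-(z_r-1)^2}$, and these probabilities sum to at most $1/100$. ∎

### 2.4 SNR-dependent choice of the blocks

For partitions of the samples into intervals $I_1,\dots,I_M$, with $M$ free, define

$$\Xi_1=\min_\omega\ \min_{I_1,\dots,I_M}\Big[(M-1)\ln2+\sum_jd_1(I_j,\omega)^2\Big], \tag{4}$$

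$$\Xi_r=\min_{I_1,\dots,I_M}\Big[(M-1)\ln2+\sum_jd_r(I_j)^2\Big]\qquad(r\ge2). \tag{5}$$

These numbers measure how hard it is for a line to imitate $h$. Each jump of the line's phase in the required direction costs $\ln2$, and noise must supply the remaining difference.

Given a level $\lambda>0$, we choose the blocks greedily, separately for each $\omega$ when $r=1$. Start at the first unused sample, extend the block until $d_r^2\ge\lambda$, and repeat. A louder reference gives shorter and more numerous blocks.

Suppose this produces $N'$ blocks. Split the last sample off each block, and keep any unused tail as one more interval. The resulting partition has at most $2N'+1$ intervals. At most $N'+1$ of them have $d_r\ne0$, and all have $d_r^2<\lambda$. Hence $\Xi_r\le2N'\ln2+(N'+1)\lambda$, or

$$N'\ge\frac{\Xi_r-\lambda}{\lambda+2\ln2}. \tag{6}$$

We say that $h$ *covers* $s$ if $\|s-\gamma h\|\le|\gamma|/10$ for some complex $\gamma$ with $|\gamma|\ge1$. Our main result is proved in section 3.2.

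**Theorem.** *Let $h$ be any waveform with $\rho\ge2$, and let $0<\alpha\le1/2$.*

*(i) Any veto that keeps $h+w$ with probability at least $1/2$ keeps some line of order $r$, in the same Gaussian noise, with probability at least*

$$\frac{e^{-\Xi_r}}{\sqrt{2\pi}\,(1+\sqrt{2\Xi_r})}. \tag{7}$$

*(ii) If $\Xi_1\ge10^5\ln(n/\alpha)$, a greedy mirror test of order 1 dismisses each covered signal with probability at most $\alpha$. It keeps each line of order 1 with probability at most $e^{-\Xi_1/9}$.*

*(iii) For $r\ge2$ there is a constant $C_r$ with the following property. If $\Xi_r\ge C_r\ln(n\rho)\ln(1/\alpha)$, a greedy mirror test of order $r$ dismisses each covered signal with probability at most $\alpha$. It keeps each line of order $r$ with probability at most $\exp[-\Xi_r/(C_r\ln(n\rho))]$.*

The constant $10^5$ is large because we have tuned the proof for the factor 9. At moderate SNR one should use Propositions 1 and 2 below, which have no such condition. Section 3.3.4 gives an example.

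Several ingredients have precedents. Deliberately wrong templates are used in sky shifting [9] and in binary searches with time-reversed or unphysical chirps [10, 11]. Allen's test [12] divides a template into pieces of equal expected contribution, and the Hough method [13] counts threshold crossings. Exact sign tests for random walks with unknown drift are due to Campbell and Dufour [14] and Luger [15]. Expressions like (4) are known as Potts functionals [16], and counting crossings to handle a nuisance parameter goes back to Davies [17]. Our contributions are the blockwise mirror comparison, its error bounds, and the identification of $\Xi_r$ as the optimal exponent up to the stated factors.

## 3. Application

Let $B(N,p)$ denote a binomial variable. We use the Hoeffding and Chernoff bounds

$$\Pr[B(N,p)\ge(p+y)N]\le e^{-2Ny^2},\qquad \Pr[B(N,\tfrac12)\le yN]\le e^{-Ng(y)} . \tag{8}$$

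In the second bound, $y\le1/2$ and $g(y)=\ln2+y\ln y+(1-y)\ln(1-y)$.

### 3.1 Safety

**Proposition 1.** *Let $x=s+w$.*

*(a) In the test of order 1, suppose that for each $\omega$ all but at most $q$ blocks satisfy (3) with $z\ge z_0>0$. The number $\gamma$ may depend on the block and on $\omega$. The false dismissal probability is then at most*

$$2nJ\,\Pr\big[B(N-q,\tfrac12e^{-z_0^2})\ge k-q-1\big]. \tag{9}$$

*(b) In the test of order $r\ge2$, suppose that all blocks satisfy the assumptions of Lemma 2. The false dismissal probability is then at most $\Pr[B(N,1/20)\ge k]$.*

*Proof.* Disjoint blocks contain independent noise, so (b) follows from Lemma 2.

For (a), fix one of the $J$ intervals $\Omega$ and a point $\omega_0\in\Omega$. Block $I_j$ loses at $\omega$ when

$$D_j(\omega)=|\langle x,h\rangle_{I_j}|^2-\Big|\sum_{t\in I_j}x_th_te^{-2i\omega t}\Big|^2\le0 .$$

This is a real trigonometric polynomial in $2\omega$ of degree at most $|I_j|-1$. If it vanishes identically, the block's outcome does not depend on $\omega$. Otherwise it has at most $2(|I_j|-1)$ zeros in $\Omega$, which we call crossings.

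If $\Omega$ contains no crossing, the number of losses is constant on $\Omega$. If it contains one, move from any $\omega\in\Omega$ to the nearest crossing. No $D_j$ changes sign on the way, so by continuity every lost block remains lost. The largest number of losses is therefore attained at $\omega_0$ or at a crossing.

Now condition on the data in $I_j$. This fixes the crossings of $D_j$ and leaves the distribution of the other blocks unchanged. At such a crossing, $k$ losses require at least $k-q-1$ losses among $N-q$ blocks that satisfy (3), not counting $I_j$. By Lemma 1 and independence, this has probability at most the binomial tail in (9). The same bound holds at $\omega_0$.

There are at most $1+\sum_j2(|I_j|-1)\le2n$ points to consider in $\Omega$. Summing over these points and the $J$ intervals gives (9). ∎

Because $\gamma$ may change from block to block, a slow phase error has little effect on safety. This remains true when the error is large enough to destroy the fully coherent statistic.

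### 3.2 Efficiency

#### 3.2.1 Noise lines in a general background

**Proposition 2.** *The mirror test of order $r$ keeps any line of order $r$ with probability at most*

$$\Pr[B(N,\tfrac12)\le k-1]=2^{-N}\sum_{j<k}\binom Nj . \tag{10}$$

*Proof.* When $r=1$, consider only the blocks chosen for the line's own frequency $\omega$, reduced modulo $\pi$. Let a block $I$ begin at sample $t+1$, and condition on $\mathcal G_t$. Put $x'_u=e^{2i\psi_t(u)}\bar x_u$. Then

$$\langle x',h\rangle_I=\overline{\langle x,h^{\psi_t}\rangle_I},\qquad \langle x',h^{\psi_t}\rangle_I=\overline{\langle x,h\rangle_I}.$$

The reflection exchanges the two moduli being compared and preserves the conditional distribution. So $I$ wins against $\psi_t$ with conditional probability at most $1/2$.

For $r=1$, this is the same event as winning against $\omega t$, since $\theta_t$ does not affect the moduli. For $r\ge2$, a block that is not lost must win against $\psi_t$.

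The outcomes of earlier blocks are $\mathcal G_t$-measurable. The number of wins is therefore stochastically dominated by $B(N,1/2)$. Keeping the candidate requires at least $N-k+1$ wins, which gives (10). ∎

#### 3.2.2 A limit on every veto

*Proof of part (i) of the Theorem.* Take a partition that attains $\Xi_r$. Let $\phi_j$ be the minimising phase on $I_j$, including the constant $\theta$ of (1). For $r=1$, all the $\phi_j$ have the same slope $\omega$. On $I_j$, set

$$A_t=\mathrm{Re}\,(h_te^{-i\phi_j(t)}),\qquad \mu_t=A_te^{i\phi_j(t)} .$$

Then $D:=\|h-\mu\|^2=\sum_jd(I_j,\phi_j)^2$, and $\Xi_r=(M-1)\ln2+D$.

Construct a line of the form (2) with this amplitude, with $\nu=w$ and with $\psi_0=\phi_1$. At the first sample of $I_{j+1}$, take $\xi_t=\pm(\phi_{j+1}-\phi_j)$, with independent fair signs. At all other samples take $\xi_t=0$. With probability $2^{1-M}$ all signs are positive, and then the data are $\mu+w$.

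The means $h$ and $\mu$ are $y=\sqrt{2D}$ standard deviations apart. By the Neyman–Pearson lemma, a veto that keeps $h+w$ with probability at least $1/2$ keeps $\mu+w$ with probability at least

$$\frac1{\sqrt{2\pi}}\int_y^\infty e^{-v^2/2}\,dv\ge\frac{e^{-D}}{\sqrt{2\pi}\,(1+y)} .$$

Multiplying by $2^{1-M}$ and using $D\le\Xi_r$ gives (7). ∎

#### 3.2.3 Near-optimality of the mirror test

*Proof of part (ii).* Take $\lambda=1.7^2=2.89$. By (6), every $\omega$ has at least

$$N=\lceil(\Xi_1-2.89)/4.28\rceil$$

greedy blocks. Use the first $N$ of them, and set $k=\lceil N/20\rceil$. By (8) and (10), a line is kept with probability at most

$$e^{-Ng(0.05)}\le e^{-0.494N}\le e^{-\Xi_1/9},$$

where the last inequality holds for $\Xi_1\ge80$.

To apply (9), we need a bound on $J$. The greedy blocks are determined by the conditions $d_1(I,\omega)^2\ge\lambda$ for the $n(n+1)/2$ intervals $I$. By (1), each condition is either independent of $\omega$ or is a sign condition on a trigonometric polynomial with at most $2(n-1)$ zeros. These zeros and the intervals between them give $J\le2n^3$.

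A covered signal has $z\ge|\gamma|(1.7-0.1)\ge1.6$ in every block. Thus $q=0$, and $\frac12e^{-1.6^2}<0.039$. The assumption on $\Xi_1$ gives $N\ge2\times10^4\ln(n/\alpha)$. In particular $N\ge1000$, so $k-1\ge0.049N$. By (8) and (9), the false dismissal probability is at most

$$4n^4e^{-N/5000}\le4\alpha^4\le\alpha .\qquad∎$$

*Proof of part (iii).* Take $\lambda=(z_r+0.1)^2$. Then $\lambda+2\ln2\le c_r\ln(n\rho)$ for some $c_r$ depending only on $r$. Put $C_r=400c_r$. By (6), the number of greedy blocks satisfies

$$N\ge\frac{\Xi_r}{2c_r\ln(n\rho)}\ge200\ln(1/\alpha).$$

Set $k=\lceil N/10\rceil$. A covered signal satisfies the assumptions of Lemma 2 in every block. By Proposition 1(b) and (8), it is dismissed with probability at most $e^{-N/200}\le\alpha$. By Proposition 2, a line is kept with probability at most $e^{-Ng(0.1)}\le e^{-0.36N}$, which implies the stated bound. ∎

### 3.3 Application to CW searches

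#### 3.3.1 Candidates selected from a bank

In a search, the reference is chosen using the data. Let $\mathcal S$ be the family of signals of interest. Let $\mathcal H\subset\mathcal S$ be a finite bank that covers every member of $\mathcal S$. Keep the data if at least one reference in $\mathcal H$ passes its mirror test.

Put $\Xi_*=\min_{h\in\mathcal H}\Xi_1(h)$, and suppose that $\Xi_*$ satisfies the condition in (ii). Every signal is then dismissed with probability at most $\alpha$, because one covering reference suffices. By a union bound, every line of order 1 is kept with probability at most

$$|\mathcal H|\,e^{-\Xi_*/9}.$$

Conversely, (7) with $\Xi_*$ applies to every veto that is safe on $\mathcal S$. The comparison therefore survives selection whenever $\ln|\mathcal H|\ll\Xi_*$. Higher orders are handled in the same way.

A reference also covers louder copies of itself, so the bank need only be built at the smallest SNR of interest. To adapt to the observed SNR, fix $m$ design values and use the largest one below a lower confidence limit on the SNR. The false dismissal probability is then at most $m\alpha$ plus the probability that this limit fails.

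#### 3.3.2 Dependence on SNR and Doppler modulation

Write $h_t=A_te^{i\Phi_t}$ with $A_t$ real, and let $\Delta$ denote the forward difference. Fix $0<\epsilon\le1$. Call an interval *strong* if it contains at least $\epsilon n$ samples and $A_t^2\ge\epsilon\|h\|^2/n$ throughout it. We assume the following.

- For $r=1$, the values of $\Delta\Phi$ lie in an interval of length $K/n\le1$. There are two strong intervals, and all values of $\Delta\Phi$ on one exceed all values on the other by at least $\epsilon K/n$.
- For $r\ge2$, $|\Delta^r\Phi|\le K/n^r\le1$ everywhere. On some strong interval, $\Delta^r\Phi$ has constant sign and modulus at least $\epsilon K/n^r$.

For $r=1$, this says that the signal sweeps a band about $K/2\pi$ frequency bins wide and deposits power in two separated parts of it.

**Proposition 3.** *Under these assumptions, with constants that depend only on $\epsilon$ and $r$,*

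$$1+\Xi_r\asymp1+\min\{n,\ \rho^2,\ (\rho K)^{2/(2r+1)}\}. \tag{11}$$

*Proof.* For the upper bound, one interval gives $\Xi_r\le\rho^2/4$, and $n$ single samples give $\Xi_r\le n\ln2$.

Next take $M\le n$ intervals of length at most $2n/M$. On each, interpolate $\Phi$ at the first $r$ samples by a polynomial of degree at most $r-1$. When $r=1$, first subtract $\omega t$, with $\omega$ in the swept band. The phase error is at most $K(2/M)^r$, so $\sum_jd_r^2\le4^r\|h\|^2K^2M^{-2r}$. The choice $M=\lceil(\rho K)^{2/(2r+1)}\rceil$ gives the third bound, whenever this $M$ is at most $n$.

For the lower bound, let $\chi=\Phi-\psi-\theta$ for an admissible $\psi$. There is a strong interval on which $\Delta^r\chi$ has constant sign and

$$b\le|\Delta^r\chi|\le b',\qquad b\ge\frac{\epsilon K}{2n^r},\qquad b'\le\min\Big\{\frac{3b}\epsilon,\frac{3\pi}4\Big\}.$$

For $r\ge2$ this follows directly from the assumption. For $r=1$, shift $\omega$ by a multiple of $\pi$ so that it lies within $\pi/2$ of the band's centre. One of the two strong intervals then has all its frequencies on one side of $\omega$, at a distance of at least $\epsilon K/2n$. On that interval we can take $b'\le b+K/n$ and $b'\le\pi/2+1/2$.

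Consider a subinterval $I$ of this strong interval, of length $L\ge2r$. Let $\ell\ge1$ be the largest integer with $\ell\le L/2r$ and $b'\ell^r\le3\pi/4$. The $r$th difference of $\chi$ at lag $\ell$ is a sum of $\ell^r$ values of $\Delta^r\chi$, so its modulus lies in $[b\ell^r,3\pi/4]$. Its sine therefore has modulus at least

$$b\ell^r/4\ge c\min\{1,K(L/n)^r\},$$

where the last step uses the maximality of $\ell$. Here and below, $c>0$ depends only on $\epsilon$ and $r$.

The same sine has modulus at most $\sum_{j=0}^r\binom rj|\sin\chi_{t+j\ell}|$. At least $L/2$ starting points $t$ are available in $I$. Minkowski's inequality and (1) now give

$$d(I,\psi)^2\ge c\,\rho^2\frac Ln\min\{1,K^2(L/n)^{2r}\}.$$

Take any partition into $M$ intervals and intersect it with the strong interval. Pieces shorter than $L_0=\epsilon n/2M$ cover at most half of the strong interval. If $L_0<2r$, then $M\ge cn$. Otherwise, the remaining pieces give

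$$\sum_jd_r^2\ge c\rho^2\min\{1,K^2M^{-2r}\}.$$

Finally, $M+\rho^2K^2M^{-2r}\ge(\rho K)^{2/(2r+1)}$ for every $M$. This proves the lower bound. ∎

Suppose the sampled band is wide enough that $n$ does not determine the minimum in (11). For $r=1$ there are then two regimes. When $\rho^2\lesssim K$, the exponent has the same order $\rho^2$ as against Gaussian noise alone. When $\rho^2\gtrsim K$, it has order $(\rho K)^{2/3}$.

At fixed strain, bandwidth and $\epsilon$, the quantities $\rho^2$, $K$ and $n$ all grow in proportion to the observation time, and hence so does $\Xi_1$. This quantifies, for these lines, the gain from longer observations anticipated in [2].

#### 3.3.3 Comparison with the chi-square veto

In our normalisation, $2F(f)=2\|P_fx\|^2$, where $P_f$ projects on the two complex polarisation waveforms of the template at frequency $f$. The veto of [2] subtracts the best fit $\tilde s$ and forms $\mathcal V=\sum_f2\|P_f(x-\tilde s)\|^2$ over the $N_e\ge2$ bins of an event. It keeps the event if

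$$\sqrt{2F_{\max}}\ge10\sqrt{\mathcal V/(4N_e-4)}-10 . \tag{12}$$

**Proposition 4.** *Let $h$ be a template waveform of the search that satisfies the assumption of section 3.3.2 for $r=1$. Let $\rho\to\infty$, with $K$ fixed and $n=o(\rho^2)$. There are lines of order 1 whose loudest event at this sky position satisfies (12) with probability at least $2^{-2.1K}-o(1)$. If $K\le0.47$, this probability tends to one.*

*Proof.* The best fit satisfies $\|x-\tilde s\|\le\|x-h\|$, so $\mathcal V/(4N_e-4)\le\|x-h\|^2$. Also $\sqrt{2F_{\max}}\ge\sqrt2(\|h\|-\|x-h\|)$. Hence (12) holds whenever $\|x-h\|\le0.123\|h\|$.

Use the construction of section 3.2.2 with $M=\lceil2.1K\rceil$ nearly equal intervals, or with single samples if this exceeds $n$. Take $\omega$ at the centre of the swept band. On each interval, a suitable constant $\theta$ makes $|\Phi_t-\omega t-\theta|\le K/4M<0.12$. Thus $\|\mu-h\|\le0.12\|h\|$.

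The line equals $\mu+w$ with probability at least $2^{1-M}\ge2^{-2.1K}$, and $M=1$ if $K\le0.47$. Since $n=o(\rho^2)$, we have $\|w\|\le0.003\|h\|$ with probability tending to one. ∎

In the same limit, take $n$ of order $(\rho K)^{2/3}$ and fix $\alpha$. By the Theorem and (11), the mirror test keeps every line of order 1 with probability at most $\exp[-c(\rho K)^{2/3}]$. A bank whose size is polynomial in $\rho$ does not change this order. The ratio of the two worst-case exponents therefore grows without bound.

#### 3.3.4 A numerical example

As an idealised long observation, take a constant amplitude and a linear sweep through $10^5$ bins. This is the order of the orbital Doppler sweep at 100 Hz over four months. Let $n=4\times10^5$ and $\rho=50$. Use $N=125$ equal blocks for every $\omega$, so that $J=1$. Each block has 3200 samples, sweeps 800 bins and has $\|h\|_I^2=10$.

For any $\omega$, all but $q=3$ blocks stay at least 800 bins from $\omega$ modulo $\pi$. The Kusmin–Landau inequality [18] states that $|\sum_te^{2\pi if(t)}|\le\cot(\pi\vartheta/2)$ if $\Delta f$ is monotone and lies in $[m+\vartheta,m+1-\vartheta]$ for some integer $m$. Apply it to $f=(\Phi_t-\omega t)/\pi$, with $\vartheta=0.004$. On these blocks it gives $|\langle h,h^{\omega t}\rangle_I|\le0.05\|h\|_I^2$, and so $d_1^2\ge4.75$.

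Allow any signal that, in each block, satisfies $\|s-\gamma h\|_I\le0.05|\gamma|\,\|h\|_I$ for some $|\gamma|\ge1$. This includes all louder copies of $h$, with frequency errors of up to three bins. Then $z\ge2.02$ and $\frac12e^{-z^2}<0.0085$.

Take $k=20$. By (9) and the bound $\Pr[B(N,p)\ge j]\le(Np)^j/j!$,

$$\Pr(\text{signal dismissed})\le8\times10^5\,\frac{(122\times0.0085)^{16}}{16!}<10^{-7}.$$

By (8) and (10), for every line of order 1,

$$\Pr(\text{line kept})\le e^{-125\,g(0.152)}<4\times10^{-15}.$$

Since $\Xi_1\le\rho^2/4=625$, part (i) shows that no safe veto can improve this exponent by more than a factor of 20.

## 4. Discussions

The efficiency question raised in [2] becomes well defined once lines are specified by a symmetry. For phase-wandering lines, $\Xi_1$ gives the best worst-case exponent to within a factor of 9 asymptotically, for every waveform. For lines whose frequency or drift wanders, $\Xi_r$ gives it to within a logarithmic factor. The thresholds follow from (9) and (10), with no injection campaign.

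The mirror test can be applied after any existing veto. The combination retains all of that veto's rejections, gains the guarantee (10), and adds at most $\alpha$ to the false dismissal probability. We recommend this use, because the mirror test needs enough informative blocks to be effective. Its bounds will give little for a ten-hour candidate near $2F=50$, and we make no claim about the fractions of real candidates rejected in [2] or [4].

The guarantees also depend on the model. Safety was proved for a signal in white Gaussian noise, although the parameter $q$ allows for a few corrupted blocks. A signal that coincides with a strong line may be dismissed. Efficiency requires the reflection symmetry of section 2.2 to hold for the sampled data. Two beating lines, a frequency that is pulled back towards a set value, or appreciably coloured noise need not have this symmetry. How closely real artifacts obey it must be established from detector data.

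Two mathematical questions remain open: the sharp constant between $1/9$ and $1$ at order 1, and whether the logarithm at higher orders is necessary.
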